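\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Decay for the Liquid Crystal System]{A Short Proof of Decay for the Liquid Crystal System in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the decay theorem of Dai, Qing and Schonbek for a nematic liquid crystal system in $\R^3$. The direction field is controlled by six affine functions of itself, each a subsolution of a linear drift-diffusion equation. The velocity is then controlled by the basic energy law. The decay argument uses smallness only to place the initial direction field in an open hemisphere.
\end{abstract}

\maketitle

\section{Introduction}

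This paper concerns the large time behavior of the Ginzburg--Landau model of nematic liquid crystal flow,
\begin{equation}\label{LCD}
\begin{split}
u_t+u\cdot\nabla u+\nabla P&=\Delta u-\nabla\cdot(\nabla d\otimes\nabla d),\\
d_t+u\cdot\nabla d&=\Delta d-f(d),\\
\nabla\cdot u&=0,
\end{split}
\end{equation}
posed in $\R^3\times(0,\infty)$. The unknowns are the velocity $u\in\R^3$, the pressure $P\in\R$ and the direction field $d\in\R^3$. We write $(\nabla d\otimes\nabla d)_{ij}=\partial_id\cdot\partial_jd$ and, for a fixed $\eta>0$,
\[
F(d)=\frac{1}{4\eta^2}(|d|^2-1)^2,\qquad f(d)=\nabla F(d)=\frac1{\eta^2}(|d|^2-1)d .
\]
The initial values $(u_0,d_0)$ satisfy, for a constant unit vector $w_0$,
\begin{equation}\label{data}
u_0\in H^1,\qquad \nabla\cdot u_0=0,\qquad d_0-w_0\in H^2,\qquad |d_0|=1 .
\end{equation}
All function spaces are over $\R^3$, and $\|\cdot\|_p$ is the norm of $L^p$.

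System \eqref{LCD} is a simplification of the Ericksen--Leslie equations \cite{Er,Le}. In bounded domains its large time behavior was studied by Lin and Liu \cite{LL} and by Wu \cite{Wu}. In $\R^3$, Dai, Qing and Schonbek \cite[Theorem 1.2]{DQS} proved that, for small data with $u_0,\,d_0-w_0\in L^1$,
\begin{equation}\label{old}
\begin{gathered}
\|d(t)-w_0\|_p\le C\|d_0-w_0\|_p\,(1+t)^{-\frac32(1-\frac1p)}\qquad(1\le p<\infty),\\
\|\nabla d(t)\|_2^2\le C(1+t)^{-\frac34},\qquad \|u(t)\|_2^2\le C(1+t)^{-\frac12}.
\end{gathered}
\end{equation}
Dai and Schonbek \cite{DS} took this theorem as their starting point and improved the rates to those of the heat equation, including $p=\infty$ and higher derivatives for smoother data. Dai, Feireisl, Rocca, Schimperna and Schonbek \cite{DFRSS} treated large data for a $Q$-tensor model in which, near the equilibrium, the reaction term does not increase the distance to the equilibrium.

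That sign condition fails for \eqref{LCD}: the quantity $-f(d)\cdot(d-w_0)$ takes positive values arbitrarily close to $w_0$. As a result, the $L^p$ estimate of $d-w_0$ has the source term $\int|d-w_0|^{p+2}$. In \cite{DQS} this term is handled in four stages: a uniform $L^2$ bound from a Riccati inequality, smallness in $L^\infty$, absorption in $L^p$ under a smallness condition that depends on $p$, and a separate $L^1$ bound. The decay of $\nabla d$ and $u$ then relies on higher order bounds that are uniform in time.

Our proof has no such source term. The maximum principle gives $|d|\le1$ and $d\cdot w_0\ge\delta$ for some $\delta>0$. For every unit vector $e$, the affine function
\begin{equation}\label{key}
\theta=e\cdot(d-w_0)+\delta^{-1}(1-d\cdot w_0)
\end{equation}
then dominates $e\cdot(d-w_0)$ and satisfies $\theta_t+u\cdot\nabla\theta-\Delta\theta\le0$. This replaces all four stages, and Nash's linear estimate gives the decay of $d-w_0$ for all $p$ at once. A single Fourier splitting of the total energy then gives the decay of $u$ and $\nabla d$ together, with no higher order estimate and no bootstrap.

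The use of \eqref{key} is the one step that we have not seen elsewhere. The other tools are known, and we prove them in the form we need. Lemma \ref{nash} is Nash's estimate \cite{Na}, proved by doubling the exponent as in \cite{Mo,FS}; it is well known to be unaffected by a divergence free drift, see \cite{SSSZ}. Lemma \ref{cap} is a variant of the maximum principles in \cite{LL} and \cite[Lemmas 2.1 and 2.2]{LW}, and the angle condition \eqref{angle} below appears in \cite{LLZ} for the two-dimensional flow with $|d|=1$. Fourier splitting is due to Schonbek \cite{Sch}, see also \cite{Wi}. It was applied to a total liquid crystal energy in \cite{DFRSS}, with a counterpart of \eqref{elastic}, and was combined with Gronwall's inequality for the Navier--Stokes equations in \cite{Zh}.

The solutions to which \eqref{old} refers are the following.

\begin{Theorem}[{\cite[Theorem 1.1]{DQS}}]\label{exist}
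There is $\epsilon_0>0$ such that, if \eqref{data} holds, $d_0-w_0\in L^1$ and
\begin{equation}\label{small}
\|u_0\|_{H^1}^2+\|d_0-w_0\|_{H^2}^2\le\epsilon_0,
\end{equation}
then \eqref{LCD} has a global classical solution for which $\|u\|_{H^1}$, $\|\nabla d\|_2$, $\|\Delta d\|_2$ and $\|d-w_0\|_1$ are bounded on every bounded time interval.
\end{Theorem}

We recall this only to identify the solutions; it plays no part in the proofs. Call a distributional solution of \eqref{LCD} \emph{strong} if
\begin{equation}\label{strong}
u\in L^\infty(0,T;H^1),\qquad d-w_0\in L^\infty(0,T;H^2)\qquad\text{for every }T<\infty .
\end{equation}
These norms serve to justify integrations by parts, and they enter none of the decay constants. Our main result is the following.

\begin{Theorem}\label{main}
Let $(u,d)$ be a strong solution of \eqref{LCD} with data \eqref{data}. Suppose that $u_0,\,d_0-w_0\in L^1$ and that
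\begin{equation}\label{angle}
\delta:=\inf_{\R^3}d_0\cdot w_0>0 .
\end{equation}
Then, for all $t\ge0$ and $1\le p\le\infty$,
\begin{align}
\|d(t)-w_0\|_p&\le C\|d_0-w_0\|_p\,(1+t)^{-\frac32(1-\frac1p)},\label{ddecay}\\
\|u(t)\|_2^2+\|\nabla d(t)\|_2^2&\le C(1+t)^{-\frac32}.\label{udecay}
\end{align}
The constant $C$ depends only on the initial data and the fixed parameter $\eta$, and not on $p$.
\end{Theorem}

This contains \cite[Theorem 1.2]{DQS}. The solutions of Theorem \ref{exist} are strong, by \eqref{split} below with $v=d-w_0$ and $\tau=1$. Since $H^2\subset L^\infty$, condition \eqref{small} gives $\delta\ge\frac12$ once $\epsilon_0$ is below an absolute constant. Finally, \eqref{ddecay} and \eqref{udecay} imply \eqref{old}.

Section 2 proves \eqref{ddecay} and Section 3 proves \eqref{udecay}. The appendix checks the standard energy law in the class \eqref{strong}.

\section{Convergence of the direction field}

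From now on $(u,d)$ is as in Theorem \ref{main}. Put
\[
z=d-w_0,\qquad z_0=d_0-w_0,\qquad L=\partial_t+u\cdot\nabla-\Delta,\qquad a=\eta^{-2}(1-|d|^2),
\]
so that the second equation of \eqref{LCD} reads
\begin{equation}\label{Ld}
Ld=a\,d .
\end{equation}
Let $X$ be the space of scalar functions $\theta$ with $\theta\in L^\infty(0,T;H^2)$ and $\theta_t\in L^\infty(0,T;L^2)$ for every $T<\infty$. It is closed under products. By interpolation its elements are continuous in time with values in $H^{7/4}\subset L^\infty$. The components of $z$ lie in $X$ by \eqref{strong} and \eqref{Ld}, because $\|u\cdot\nabla z\|_2\le\|u\|_6\|\nabla z\|_3$ and $|d|^2-1=z\cdot(z+2w_0)$.

Both sections rest on one inequality. With $\hat v(\xi)=\int e^{-ix\cdot\xi}v\,dx$, every $v\in L^1+L^2$ satisfies
\begin{equation}\label{split}
\|v\|_2^2\le\tau\|\nabla v\|_2^2+\tau^{-\frac32}\|\hat v\|_\infty^2\qquad\text{for all }\tau>0 .
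\end{equation}
This follows from Plancherel's theorem, since the ball $\{\tau|\xi|^2<1\}$ has volume less than $(2\pi)^3\tau^{-3/2}$.

\subsection{Decay of subsolutions}
We write $\theta_+=\max(\theta,0)$.

\begin{Lemma}\label{nash}
Let $\theta\in X$ satisfy $L\theta\le0$ almost everywhere on $\{\theta>0,\ t<T\}$. Then $\|\theta_+(t)\|_p$ is nonincreasing on $[0,T]$ for each $1\le p\le\infty$, and
\begin{equation}\label{sup}
\|\theta_+(t)\|_\infty\le32\,t^{-\frac32}\|\theta_+(0)\|_1\qquad(0<t\le T).
\end{equation}
\end{Lemma}

\begin{proof}
Let $g$ be nondecreasing, locally Lipschitz and zero on $(-\infty,0]$, and let $G(r)=\int_0^rg$. Then $g(\theta)$ and $G(\theta)$ lie in $H^1$, and $\int u\cdot\nabla G(\theta)\,dx=0$ because $\nabla\cdot u=0$. Integrating $g(\theta)L\theta\le0$ gives
\begin{equation}\label{G}
\frac{d}{dt}\int G(\theta)\,dx+\int g'(\theta)|\nabla\theta|^2dx\le0 .
\end{equation}
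Take $g(r)=r_+^p/(r_++\varepsilon)$ with $1\le p<\infty$. As $\varepsilon\downarrow0$ we have $G(r)\uparrow r_+^p/p$, so $\|\theta_+\|_p$ is nonincreasing by monotone convergence. Letting $p\to\infty$ gives the case $p=\infty$.

For \eqref{sup} we may assume $\theta_+(0)\in L^1$. Fix $1\le p<\infty$ and $s\in[0,T)$, and put $v=\theta_+^p$. The choice $g(r)=2p\,r_+^{2p-1}$ in \eqref{G} gives
\[
\frac{d}{dt}\|v\|_2^2\le-\Big(4-\frac2p\Big)\|\nabla v\|_2^2\le-2\|\nabla v\|_2^2 .
\]
At time $s+\tau\le T$ we have $\|\hat v\|_\infty\le\|v\|_1\le\|v(s)\|_1$, so by \eqref{split}
\[
\frac{d}{d\tau}\big(\tau^2\|v\|_2^2\big)\le2\tau\big(\|v\|_2^2-\tau\|\nabla v\|_2^2\big)\le2\tau^{-\frac12}\|v(s)\|_1^2 .
\]
Hence $\|v(s+\tau)\|_2\le2\tau^{-3/4}\|v(s)\|_1$, that is,
\[
\|\theta_+(s+\tau)\|_{2p}\le\big(2\tau^{-\frac34}\big)^{1/p}\|\theta_+(s)\|_p .
\]
Apply this with $p=2^j$ on consecutive intervals of lengths $\tau=2^{-j-1}t$, for $0\le j<n$. Their total length is less than $t$, so by monotonicity
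\[
\|\theta_+(t)\|_{2^n}\le\|\theta_+(0)\|_1\prod_{j=0}^{n-1}\Big(2\cdot2^{\frac34(j+1)}\,t^{-\frac34}\Big)^{2^{-j}} .
\]
Since $\sum_{j\ge0}2^{-j}=2$ and $\sum_{j\ge0}(j+1)2^{-j}=4$, the limit $n\to\infty$ is \eqref{sup}.
\end{proof}

\subsection{Uniform pointwise estimates of $d$}

\begin{Lemma}\label{cap}
For all $t\ge0$ we have $|d|\le1$ and $d\cdot w_0\ge\delta$. In particular $a\ge0$.
\end{Lemma}

\begin{proof}
The function $\theta=|d|^2-1\in X$ vanishes at $t=0$. Where $\theta>0$ we have $a<0$, and so $L\theta=2a|d|^2-2|\nabla d|^2\le0$. Lemma \ref{nash} gives $\theta_+=0$, which means $|d|\le1$ and $a\ge0$.

Next take $\theta=1-d\cdot w_0=-z\cdot w_0\in X$, for which $L\theta=-a\,d\cdot w_0$. If $d\cdot w_0\ge0$ up to time $T$, then Lemma \ref{nash} with $p=\infty$ improves this to $d\cdot w_0\ge\delta$ up to time $T$. The continuous function $t\mapsto\inf_x d\cdot w_0$ therefore has no first zero, and the improved bound holds for all time.
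\end{proof}

\subsection{Decay of $d-w_0$}

\begin{Theorem}\label{director}
Let $M=\|z_0\|_1+\|z_0\|_\infty$. There is an absolute constant $C_0$ such that, for all $t\ge0$ and $1\le p\le\infty$,
\[
\|z(t)\|_p\le C_0\,\delta^{-1}M\,(1+t)^{-\frac32(1-\frac1p)} .
\]
\end{Theorem}

\begin{proof}
For a unit vector $e$, let $\theta=(e-\delta^{-1}w_0)\cdot z\in X$ be the function \eqref{key}. By \eqref{Ld} and Lemma \ref{cap},
\[
L\theta=a\,\big(e\cdot d-\delta^{-1}d\cdot w_0\big)\le a\,(1-1)=0 .
\]
Since $d\cdot w_0\le1$ and $\delta\le1$, we also have $e\cdot z\le\theta\le2\delta^{-1}|z|$. Lemma \ref{nash} therefore gives
\[
\|(e\cdot z(t))_+\|_1\le2\delta^{-1}M,\qquad
\|(e\cdot z(t))_+\|_\infty\le2\delta^{-1}M\min\big(1,32\,t^{-\frac32}\big).
\]
Now $|z|\le\sum_e(e\cdot z)_+$, where $e$ runs over the three coordinate vectors and their negatives. This proves the cases $p=1$ and $p=\infty$. The others follow from $\|z\|_p\le\|z\|_1^{1/p}\|z\|_\infty^{1-1/p}$.
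\end{proof}

To obtain the form \eqref{ddecay}, note that $M\le C\|z_0\|_p$ with $C$ depending on $z_0$ but not on $p$. This is trivial if $z_0=0$. Otherwise $\|z_0\|_p\ge\int_Q|z_0|\,dx>0$ for a suitable unit cube $Q$ and all $p$.

\section{Decay of velocity}

Put $h=\Delta d-f(d)$, and define the energy and its dissipation by
\[
E=\|u\|_2^2+\|\nabla d\|_2^2+2\int F(d)\,dx,\qquad D=\|\nabla u\|_2^2+\|h\|_2^2 .
\]
Let $\Pi$ be the Leray projection, whose symbol $I-\xi\otimes\xi/|\xi|^2$ has norm one. We use the projected momentum equation and the basic energy law, both verified in the appendix:
\begin{gather}
u_t-\Delta u=-\Pi N,\qquad N_i=u\cdot\nabla u_i+\partial_id\cdot h,\label{proj}\\
E'=-2D .\label{energy}
\end{gather}

\begin{Theorem}\label{velocity}
For all $t\ge0$ we have $E(t)\le C(1+t)^{-3/2}$, where $C$ depends only on $\|u_0\|_1$, $E(0)$, $M/\delta$ and $\eta$.
\end{Theorem}

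\begin{proof}
Let $\tau=1+t$ and $Y(t)=1+\int_0^tE\,ds$. The Cauchy--Schwarz inequality gives $\|N\|_1\le(ED)^{1/2}$, and \eqref{energy} gives $\int_0^\infty D\,ds\le E(0)$. Duhamel's formula for \eqref{proj}, in Fourier variables, thus yields
\begin{equation}\label{low}
\|\hat u(t)\|_\infty\le\|u_0\|_1+\int_0^t(ED)^{\frac12}ds\le\|u_0\|_1+\big(E(0)\,Y(t)\big)^{\frac12}\le CY(t)^{\frac12}.
\end{equation}

Since $|d|\le1$, we have $0\le1-|d|^2\le2|z|$, so $|f(d)|\le2\eta^{-2}|z|$ and $F(d)\le\eta^{-2}|z|^2$. Integration by parts gives $\|\nabla d\|_2^2=-\int z\cdot(h+f(d))\,dx$. By Theorem \ref{director} with $p=2$, it follows that
\begin{equation}\label{elastic}
\|\nabla d\|_2^2+2\int F(d)\,dx\le\|h\|_2^2+C\|z\|_2^2\le\|h\|_2^2+C\tau^{-\frac32}.
\end{equation}

Add \eqref{elastic} to \eqref{split} with $v=u$, and use \eqref{low}. As $\tau\ge1$ and $Y\ge1$, we get $E\le\tau D+C\tau^{-3/2}Y$. By \eqref{energy},
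\[
(\tau^2E)'=2\tau(E-\tau D)\le C\tau^{-\frac12}Y .
\]
Because $Y$ is nondecreasing, integration gives $\tau^2E\le E(0)+C\tau^{1/2}Y$, and hence
\begin{equation}\label{gronwall}
Y'=E\le C(1+t)^{-\frac32}\,Y .
\end{equation}
The factor $(1+t)^{-3/2}$ has integral $2$ over $(0,\infty)$, so $Y\le e^{2C}$. Inserting this bound in \eqref{gronwall} proves the theorem.
\end{proof}

This gives \eqref{udecay} and completes the proof of Theorem \ref{main}.

\begin{Remark}
The rate for $u$ in \eqref{udecay} is the one obtained in \cite{DS} by a second round of Fourier splitting. The rate for $\nabla d$ is better than that in \eqref{old} but is not optimal: for small and smoother data, \cite{DS} gives $\|\nabla d\|_2^2\le C(1+t)^{-5/2}$.
\end{Remark}

\begin{Remark}
As in \cite{DQS}, we have set the viscosity equal to $1$. For a viscosity $\nu>0$, Section 2 is unchanged, since it does not use the momentum equation. In Section 3, take $D=\nu\|\nabla u\|_2^2+\|h\|_2^2$ and apply \eqref{split} with $\nu\tau$ in place of $\tau$. The constants there then depend on $\nu$ as well.
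\end{Remark}

\appendix

\section{The energy law for strong solutions}

We verify \eqref{proj} and \eqref{energy} under \eqref{strong}; the computation is that of \cite{LL}. By H\"older's and Sobolev's inequalities, $N$ is bounded in $L^1\cap L^{3/2}\subset H^{-1}$ on bounded time intervals. The identity
\[
\sum_j\partial_j(\partial_id\cdot\partial_jd)=\partial_id\cdot h+\partial_i\Big(\tfrac12|\nabla d|^2+F(d)\Big)
\]
shows that $u_t-\Delta u+N$ vanishes on divergence free test fields. These are dense among the divergence free fields in $H^1$, and $\Pi u=u$. Hence \eqref{proj} holds, and $u_t\in L^\infty(0,T;H^{-1})$.

If $v\in L^2(0,T;H^1)$ and $v_t\in L^2(0,T;H^{-1})$, then $\|v\|_2^2$ is absolutely continuous with derivative $2\langle v_t,v\rangle$; see \cite[Chapter III, Lemma 1.2]{Te}. We apply this to $u$, $\nabla d$ and $|d|^2-1$. Since $\int(u\cdot\nabla u)\cdot u\,dx=0$, we obtain
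\begin{align*}
\frac12\frac{d}{dt}\|u\|_2^2&=-\|\nabla u\|_2^2-\int(u\cdot\nabla d)\cdot h\,dx,\\
\frac{d}{dt}\int\Big(\frac12|\nabla d|^2+F(d)\Big)dx&=-\int d_t\cdot h\,dx .
\end{align*}
Adding these and using $d_t+u\cdot\nabla d=h$ gives \eqref{energy}.

\end{document}
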